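# A decidability dichotomy for two-variable logic with mixed global and local Presburger quantification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedikt, Lu, Perry and Tan proved that finite satisfiability is decidable for guarded two-variable logic with linear constraints on local counts and on global counts, provided no constraint involves both. We determine exactly which constraints involving both can be added. A condition testable in coNP divides the Presburger-definable quantifiers into *tame* and *wild* ones. All tame quantifiers together preserve decidability, while a single occurrence of any wild quantifier destroys it.

The positive result holds over a base logic that also contains two-variable logic with ultimately periodic counting. This supplies a common extension asked for by the same authors. The resulting logic is 2NEXP-complete. The base logic is maximal: a Presburger quantifier that can be added together with its negation, without losing decidability, is already expressible in it. As a corollary, satisfiability is decidable for graph neural networks that mix local aggregation and global readout monotonically.

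## 1 Introduction

Satisfiability over finite graphs is undecidable for first-order logic, but decidable when only two variables are allowed [8]. It remains decidable with counting quantifiers [16], with ultimately periodic counting quantifiers [4], and with counting quantifiers together with linear constraints on the sizes of unary predicates [7, 17]. Arbitrary linear comparisons between counts make it undecidable [3]. In the guarded fragment, comparisons between *local* counts, which range over the neighbors of an element, are harmless: the logic $\mathsf{GP^2}$ is decidable [3] and EXP-complete [7]. Benedikt, Lu, Perry and Tan [6] recently showed that one can also compare *global* counts, which range over the whole structure, as long as no comparison mixes the two kinds. They call this logic $\mathsf{GandLP^2}$. Their procedure has a tower bound and applies to structures without self-loops.

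Two questions remain about the extent of this result. First, mixing is undecidable in general, but which mixed constraints are responsible? Second, $\mathsf{GandLP^2}$ has no unguarded counting, and [6] asks for a logic that subsumes both it and the logic of [4].

Our main contribution answers both questions. We define a common extension $\mathsf{CandP^2}$ of the two logics and characterize the Presburger quantifiers that can be added to it. For example, all of the following may be asserted of elements $x$:

- $x$ has at most $|A|-|B|$ neighbors;
- the degree of $x$ is different from $|A|$;
- the degree of $x$ is at most $|A|$ or at least $2|A|$;
- $x$ has at least as many non-neighbors as neighbors.

On the other hand, "$x$ has at least $|A|$ neighbors" gives undecidability, and so does "$x$ has at most five non-neighbors". On the decidable side we obtain the exact complexity, with self-loops and modulus constraints allowed.

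As a consequence, we extend the decidability result of [6] for graph neural networks (GNNs). Networks that use local aggregation and global readout in the same layer have an undecidable satisfiability problem [5], and [6] handles networks that never do so. We allow such layers under a sign condition on the weights.

The proof does not use the decision procedure of [6], but it draws on several earlier ideas. Behaviors, silent types, the division into kings and peasants, and edge swapping come from the literature on two-variable logic [4, 6, 7, 16]. Freezing small quantities and pumping the others is how Givan, McAllester, Witty and Kozen decide systems of constraints $x\le yz$ [12]. Our equalizing lemma is a labelled version of balancing arguments for graph detachments and joint degree matrices [2, 10]. Encoding multiplication by a complete bipartite graph is a known technique [1, 3]. The complexity lower bound rests on a theorem of Cantone [9]. The main new ingredients are the tameness criterion and the limit lemma (Lemma 18), which lets us discard mixed constraints while pumping.

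## 2 Two-variable logic with mixed Presburger quantifiers, GNNs, and the main results

Structures are finite and nonempty, and interpret unary and binary predicates. Self-loops are allowed, although a sentence can forbid them. A vocabulary designates some of its binary predicates as *guards*. A *guard atom* is $G(x,y)$ or $G(y,x)$ for a guard $G$.

A *Presburger set* is a subset of $\mathbb N^k$ given by a Boolean combination of linear inequalities and congruences, with integer constants written in binary. These are exactly the sets definable in Presburger arithmetic, and exactly the finite unions of linear sets [11].

**Definition 1 (Counting terms).** Let $\varphi$ have free variables among $x,y$. The term $\#_y[\varphi]$ denotes the number of $y$ satisfying $\varphi$, as a function of $x$. It is

- *local* if $\varphi$ has the form $\epsilon\wedge\psi$, where $\epsilon$ is a guard atom or $x=y$;
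- *global* if $x$ is not free in $\varphi$;
- *guard-free* if every guard atom of $\varphi$ lies inside a further counting term.

The same definitions apply with $x$ and $y$ exchanged.

**Definition 2 (Presburger quantifiers).** A *Presburger quantifier* is a Presburger set $Q\subseteq\mathbb N^k$ with each coordinate declared *local*, *global* or *unrestricted*. It forms formulas $Q(\tau_1,\dots,\tau_k)$, where the $\tau_i$ count the same variable. Local coordinates take local terms, global coordinates take global terms, and unrestricted coordinates take any term. The quantifier is *pure* if all its coordinates are local or all are global.

**Definition 3 ($\mathsf{CandP^2}$).** The logic $\mathsf{CandP^2}$ is the closure of the atoms, including equality, under Boolean connectives, pure quantifiers, and *periodic counting* $S(\tau)$, where $S\subseteq\mathbb N$ is a Presburger set and $\tau$ is guard-free.

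We write $\exists y\,\varphi$ for $\#_y[\varphi]\ge1$ and $\forall y\,\varphi$ for $\#_y[\neg\varphi]\le0$. If every binary predicate is a guard, the logic contains $\mathsf{GandLP^2}$. If none is, it contains the logic of [4]. In general the two kinds of quantification nest freely, and local terms may mention all binary predicates.

Some separation of guards is unavoidable. Conjoining $\mathsf{GandLP^2}$ sentences with the single two-variable sentence $\forall x\forall y\,(X(x)\wedge Y(y)\to E(x,y))$ already gives undecidability (Section 4.6).

**Definition 4 (Polarity, $\mathsf{CandP^2}[\mathcal Q]$).** A sentence occurs positively in itself. Conjunction and disjunction preserve polarity, and negation reverses it. Passing into an argument of a quantifier preserves polarity if the quantifier is upward closed in that coordinate, and reverses it if the quantifier is downward closed there. Otherwise the occurrence is both positive and negative.

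For a family $\mathcal Q$ of Presburger quantifiers, $\mathsf{CandP^2}[\mathcal Q]$ extends $\mathsf{CandP^2}$ by further quantifiers $Q$. We require $Q\in\mathcal Q$ at positive occurrences and $\mathbb N^k\setminus Q\in\mathcal Q$ at negative occurrences.

**Definition 5 (Wild and tame).** A Presburger quantifier $Q\subseteq\mathbb N^k$ is *wild* if it has a *witness*: vectors $z,q,p\in\mathbb N^k$ such that

- **(W1)** $p$ is zero on the local coordinates and agrees with $q$ on the global coordinates;
- **(W2)** for every $t\in\mathbb N$ we have $z+tq\in Q$, but $z+tq+sp\in Q$ for only finitely many $s\in\mathbb N$.

Otherwise $Q$ is *tame*.

Intuitively, $q$ describes a growth of the structure in which $x$ acquires neighbors, and $p$ describes the same growth with $x$ left unattached. A wild quantifier can force the neighborhood of $x$ to keep up with the structure.

Pure quantifiers are tame, since (W1) gives $p=0$ or $p=q$. In the following examples, $a$ is local, the $g$'s are global and the $w$'s are unrestricted.

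| Tame | Wild |
|---|---|
| $a\le g_1-g_2$ | $a\ge g$ |
| $a\ne g$ | $a=g$ |
| $a\le g\ \vee\ a\ge 2g$ | $a\le g\ \wedge\ 2a\ge g$ |
| $w\ge a$ | $w\le5$ |
| $w_1\ne w_2$ | $w_1\ge w_2$ |

**Theorem 6 (Dichotomy).** *Let $\mathcal Q$ be any family of Presburger quantifiers.*

1. *If every member of $\mathcal Q$ is tame, then satisfiability of $\mathsf{CandP^2}[\mathcal Q]$ is 2NEXP-complete. Every satisfiable sentence has a model of at most triply exponential size.*
2. *If some $Q\in\mathcal Q$ is wild, then satisfiability is undecidable. This holds already for sentences $\varphi\wedge\forall x\,(X(x)\to Q(\bar\tau))$ with $\varphi$ in $\mathsf{GandLP^2}$ and only one binary predicate.*

*Deciding whether a given quantifier is tame is in coNP.*

The case $\mathcal Q=\emptyset$ already contains the main theorem of [6]. If we insist on closure under negation, nothing can be added to that case.

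**Corollary 7 (Maximality).** *Let $Q$ be a Presburger quantifier, where we also admit coordinates reserved for guard-free terms. The extension of $\mathsf{CandP^2}$ by $Q$, used with either polarity, is decidable if and only if $Q$ is a finite union of products of*

- *a Presburger set on the local coordinates,*
- *a Presburger set on the global coordinates,*
- *a residue class for each unrestricted coordinate, and*
- *a Presburger subset of $\mathbb N$ for each guard-free coordinate.*

*In that case $Q$ is expressible in $\mathsf{CandP^2}$.*

The proof is in Appendix D. The next corollary extends a result announced in [6] for $\mathsf{GP^2}$.

**Corollary 8 (Spectra).** *If every member of $\mathcal Q$ is tame, the set of model sizes of any $\mathsf{CandP^2}[\mathcal Q]$ sentence is ultimately periodic.*

**GNN analysis.** We use the GNN model of [6]. The input is a directed graph with colored vertices, and the neurons of layer $0$ are the color bits. A later neuron forms a rational affine combination of the values of the previous layer: at the vertex itself, summed over out-neighbors, summed over in-neighbors, and summed over all vertices (the *readout*). It truncates the result to $[0,1]$. A GNN is *satisfiable* if its output neuron reaches $1/2$ at some vertex of some graph.

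Call a neuron *mixed* if it has both a nonzero neighbor weight and a nonzero readout weight. Call it *dependent* if it is mixed or puts nonzero weight on a dependent neuron. A GNN is *monotonically mixing* if mixed neurons have nonnegative readout weights and all weights put on dependent neurons are nonnegative. The non-mixing GNNs of [6] have no mixed neurons.

**Corollary 9.** *Satisfiability of monotonically mixing GNNs is in 2NEXP.*

*Proof.* Let $D$ be a common denominator of the weights and biases. Values in layer $\ell$ are multiples of $D^{-\ell}$, so we can store them in binary using polynomially many unary predicates. The stored value of a neuron and its input are then affine in local and global terms. The bits at the vertex itself are read by local terms $\#_y[x=y\wedge B(y)]$, and our quantifiers require these coordinates to be at most $1$.

Assert at every element that the stored value equals the truncated input for non-dependent neurons, and is at most the truncated input for dependent ones. These quantifiers are tame:

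- Without readout weights, the quantifier is pure.
- Without neighbor weights, its local coordinates are bounded. A witness would have $p=q$, which contradicts (W2).
- For a mixed neuron, it is upward closed in the global coordinates.

By induction on layers, stored values are exact for non-dependent neurons and are lower bounds for dependent ones. The true values satisfy all the assertions. It remains to forbid self-loops, assert that some stored output is at least $1/2$, and apply Theorem 6. ∎

## 3 High-level proof outline

Most of the work concerns the upper bound. We start with a normal form, proved in Appendix B.

**Lemma 10 (Normal form).** *Let every member of $\mathcal Q$ be tame. A $\mathsf{CandP^2}[\mathcal Q]$ sentence can be converted in exponential time to a sentence of polynomial size, with the same model sizes, of the form*
$$\Phi=\forall x\,\varphi_0(x)\ \wedge\ \bigwedge_i\forall x\,(\alpha_i(x)\to\Theta_i(x)).$$
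*Here $\varphi_0$ is quantifier-free and each $\alpha_i$ is a unary literal. Each $\Theta_i$ applies a tame quantifier, or periodic counting, to terms with quantifier-free bodies.*

Fix such a $\Phi$. Let $m$ be the product of its moduli and $c$ the largest absolute value of its constants. For periodic counting $S(\tau)$, membership of a value above $c$ depends only on its residue modulo $m$. By adding a tautology, we may assume that the description of $S$ mentions the inequality $\tau>c$.

**Definition 11 (Colors, labels, graphs, behaviors).**

- A *color* consists of a 1-type satisfying $\varphi_0$ and a *record*. The 1-type includes the atoms $R(x,x)$. The record gives a truth value for each inequality in the $\Theta_i$, and a residue modulo $m$ for the linear form in each congruence. It must make $\Theta_i$ true whenever the 1-type satisfies $\alpha_i$.
- A *label from $\pi$ to $\pi'$* consists of the colors $\pi,\pi'$ and truth values for all atoms $R(x,y)$ and $R(y,x)$. Exchanging $x$ and $y$ turns a label $\lambda$ into its *dual* $\tilde\lambda$.
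- A *graph* is a nonempty finite set of colored vertices with a label $\lambda(u,v)$, from the color of $u$ to the color of $v$, for all $u\ne v$. We require $\lambda(v,u)$ to be the dual of $\lambda(u,v)$.
- The *behavior* $\mathrm{bh}(v)$ is the vector that counts, for each label $\lambda$ leaving the color of $v$, the vertices $w$ with $\lambda(v,w)=\lambda$.

A graph determines a structure. At a vertex $v$ of color $\pi$, the value of a term of $\Phi$ is a sum of entries of $\mathrm{bh}(v)$, plus $0$ or $1$ for the case $y=x$. The record of $\pi$ therefore translates into a system $\Sigma_\pi$ of linear inequalities and congruences on behaviors.

A graph is *valid* if each behavior solves the system of its color. Valid graphs yield models of $\Phi$, and every model comes from a valid graph.

Choose $N\le2^{|\Phi|^{O(1)}}$ with $N\ge2$ that bounds $|\Phi|$, $m$, $c+1$ and the number of labels. The upper bound has two components.

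**Theorem 12 (Certificates).** *Whether $\Phi$ has a model with at most $B$ elements can be decided nondeterministically in time polynomial in $2^{N^{O(1)}}+\log B$.*

**Theorem 13 (Pumping).** *There is a bound $B=2^{2^{N^{O(1)}}}$ with the following property. If $\Phi$ has a model of size $s>B$, then it has a model of size at most $B$. Moreover, for some $1\le r\le B$ it has models of size $s+tr$ for all sufficiently large $t$.*

For Theorem 12, we relabel a valid graph so that few behaviors occur, and then describe it by counts alone.

For Theorem 13, we find a gap that separates the numerical parameters of a model into small and large ones. The vertices involved in small colors or rare labels are kept as *kings*. The others, the *peasants*, are rebuilt from a linear system and pumped. In the new model each peasant has a sparse neighborhood, and its remaining pairs get default labels. Its mixed inequalities may then change their truth values. Tameness is exactly what ensures that its quantifiers remain true.

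We repeatedly use Lemma 24 (Appendix A), which splits any solution of a linear system into a small solution and small homogeneous solutions.

## 4 Proof of Theorem 6

### 4.1 Balancing and certificates

Write $\mathbf 1_\lambda$ for a unit vector. A *relabelling* of a graph changes labels and keeps colors.

**Lemma 14 (Exchange).** *Let $u\ne v$ have the same color, and put $\Delta=\mathrm{bh}(u)-\mathrm{bh}(v)$. Then $\Delta$ is the sum of a family of* moves *$\mathbf 1_\lambda-\mathbf 1_\mu$ with $\Delta_\lambda>0>\Delta_\mu$. For every subfamily, with sum $z$, some relabelling subtracts $z$ from $\mathrm{bh}(u)$, adds $z$ to $\mathrm{bh}(v)$, and preserves all other behaviors.*

*Proof.* Form a directed multigraph on the labels. It has an arc $\lambda(u,w)\to\lambda(v,w)$ for each $w\notin\{u,v\}$, and an arc $\lambda(u,v)\to\lambda(v,u)$. Out-degree minus in-degree at $\lambda$ is $\Delta_\lambda$. The arcs therefore split into cycles and paths, where each path runs from a positive entry of $\Delta$ to a negative one. A path from $\lambda$ to $\mu$ gives the move $\mathbf 1_\lambda-\mathbf 1_\mu$.

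To perform a move, process each arc on its path. For the arc of $w$, exchange the labels of $(u,w)$ and $(v,w)$. For the special arc, exchange the labels of $(u,v)$ and $(v,u)$. The changes at $u$ and $v$ telescope, and each $w$ sees the same labels as before. The paths are arc-disjoint, so the moves can be performed independently. ∎

Such a relabelling changes $\sum_w\|\mathrm{bh}(w)\|_2^2$ by
$$-2\,z\cdot(\Delta-z).\tag{1}$$

**Lemma 15 (Equalizing).** *Let $S$ be a set of vertices of one color whose average behavior is an integer vector. Some relabelling gives every vertex of $S$ this behavior and preserves all other behaviors.*

*Proof.* If $u,v\in S$ and $\Delta_\lambda\ge2$, perform one move $\mathbf 1_\lambda-\mathbf 1_\mu$. This preserves the average and makes (1) negative. The process stops with each entry varying by at most $1$ over $S$. Since the average is integral, each entry is then constant. ∎

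**Lemma 16 (Balancing).** *There is $\Gamma=2^{N^{O(1)}}$ such that every valid graph has a valid relabelling that is* balanced*: behaviors of vertices of the same color differ by at most $\Gamma$ in every entry.*

*Proof.* Take a valid relabelling that minimizes $\sum_w\|\mathrm{bh}(w)\|_2^2$. Let $u,v$ have color $\pi$, and take $\Delta$ and its moves from Lemma 14.

Consider a homogeneous system with one variable for the multiplicity of each kind of move that occurs. Write $z$ for the resulting sum of moves. For the linear part $\ell$ of each inequality of $\Sigma_\pi$, require $\ell(z)\ge0$ if $\ell(\Delta)\ge0$, and $\ell(z)\le0$ otherwise. For the linear part $\ell$ of each congruence, require $\ell(z)\equiv0\pmod m$.

The whole family of moves is a solution. By Lemma 24, it splits into subfamilies that are solutions and have at most $\Gamma$ members, for some $\Gamma=2^{N^{O(1)}}$.

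Let $z$ be the sum of one subfamily. Each entry of $z$ lies between $0$ and the corresponding entry of $\Delta$. For each inequality, $\ell(z)$ lies between $0$ and $\ell(\Delta)$. Hence both $\mathrm{bh}(u)-z$ and $\mathrm{bh}(v)+z$ solve $\Sigma_\pi$. If $\Delta_\lambda>\Gamma$, choose a subfamily with $z_\lambda>0$. Then (1) is negative, contradicting minimality. ∎

A balanced graph thus has at most
$$M:=N(\Gamma+1)^N=2^{N^{O(1)}}$$
distinct pairs of a color and a behavior.

*Proof of Theorem 12.* Guess at most $M$ *blocks* $S$. Each has a color $\pi$, a positive size $|S|$, and a solution $x_S$ of $\Sigma_\pi$ with entries at most $B$. The sizes must have a sum between $1$ and $B$. Also guess numbers $e(S,\lambda,S')\le B^2$, which vanish unless $\lambda$ goes from the color of $S$ to that of $S'$. Check that

- $e(S,\lambda,S')=e(S',\tilde\lambda,S)$, and $e(S,\lambda,S)$ is even when $\lambda=\tilde\lambda$;
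- $\sum_\lambda e(S,\lambda,S')$ is $|S||S'|$ for $S\ne S'$, and $|S|(|S|-1)$ for $S=S'$;
- $\sum_{S'}e(S,\lambda,S')=|S|\,x_{S,\lambda}$.

A balanced valid graph, partitioned by color and behavior, supplies such data. Conversely, the first two conditions let us label all pairs with these multiplicities. By the third, the average behavior in $S$ is $x_S$. Equalizing one block after another gives a valid graph. ∎

### 4.2 Silent labels and completions

The term $\tau$ of a periodic counting formula is *saturated* in $\pi$ if $\pi$ records $\tau>c$. A label $\lambda$ from $\pi$ to $\pi'$ is *silent* if

- it makes all guard atoms false,
- every periodic counting term that counts $\lambda$ is saturated in $\pi$, and
- every periodic counting term that counts $\tilde\lambda$ is saturated in $\pi'$.

**Lemma 17.** *If a valid graph has more than $4N^2$ vertices of each of the colors $\pi,\pi'$, then there is a silent label from $\pi$ to $\pi'$.*

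*Proof.* Let $n_\pi,n_{\pi'}$ be the numbers of these vertices. At each vertex, the unsaturated terms together count at most $N^2$ vertices. There are at least $n_\pi n_{\pi'}/2>N^2(n_\pi+n_{\pi'})$ ordered pairs of distinct vertices with these colors. So some pair is counted by no unsaturated term at either end.

Make the guard atoms in its label false. Periodic counting terms are guard-free, so this does not change which of them count the label. ∎

For all $\pi,\pi'$, fix a *default label* $\sigma(\pi,\pi')$ that makes all guard atoms false and is silent if possible. For $\pi\ne\pi'$, choose $\sigma(\pi',\pi)$ dual to $\sigma(\pi,\pi')$.

Fix a color $\pi$. Let $d$ be a vector indexed by the labels leaving $\pi$, and let $n$ be a vector indexed by the colors. Define the *deficits* and the *completion* of $d$ relative to $n$ by
$$\delta_{\pi'}(d,n)=n_{\pi'}-[\pi=\pi']-\sum_{\lambda\text{ from }\pi\text{ to }\pi'}d_\lambda,$$
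$$d^*=d+\sum_{\pi'\ne\pi}\delta_{\pi'}\mathbf 1_{\sigma(\pi,\pi')}+\frac{\delta_\pi}{2}\left(\mathbf 1_{\sigma(\pi,\pi)}+\mathbf 1_{\widetilde{\sigma(\pi,\pi)}}\right).$$
Here $[\pi=\pi']$ is $1$ or $0$. If $d$ is an actual behavior and $n$ lists the actual color sizes, then all deficits vanish and $d^*=d$.

The value of a term at $d^*$ is affine in $(d,n)$. For a local term it depends only on $d$, because local terms do not count default labels. For a global term it depends only on $n$.

After multiplication by $2$, each inequality of a tame quantifier in $\Phi$, evaluated at $d^*$, takes the form
$$\ell(d)\ \ge\ \gamma(n)+a.\tag{2}$$
Here $\ell,\gamma$ are linear forms, and $a$ and all coefficients are integers of absolute value $N^{O(1)}$. We call $\gamma$ the *global part* of the inequality at $\pi$. Over all colors there are at most $N^2$ global parts.

### 4.3 Small and large parameters

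Fix a balanced valid graph. Let $n$ list its color sizes, and let $e_\lambda$ be the number of ordered pairs with label $\lambda$. Its *parameters* are the numbers $n_\pi$, $e_\lambda$ and $|\gamma(n)|$ for all global parts $\gamma$. There are at most $2N+N^2$ of them.

Let $\kappa$ be a sufficiently large absolute constant. Put $K_0=M$ and $K_{j+1}=K_j^{M^\kappa}$. For some $j\le2N+N^2$, no parameter lies in $(K_j,K_{j+1}]$. Put $K=K_j$, so that
$$K\le2^{2^{N^{O(1)}}}.\tag{3}$$
Every parameter is either *small*, meaning at most $K$, or *large*, meaning greater than $K^{M^\kappa}$. We apply the same words to the corresponding colors, labels and global parts.

A number is *moderate* if it is at most $K^{M^{O(1)}}$, where the implied constant does not depend on $\kappa$. A vector is moderate if its $\ell_1$-norm is. Only finitely many such estimates occur below, and we choose $\kappa$ so that large parameters exceed all of them.

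By Lemma 24, a system with $M^{O(1)}$ constraints, moderately many variables and moderate constants has its solutions split into moderate pieces.

The *limit record* of a color $\pi$ is its record with one change: each inequality (2) with a large global part is declared true if $\gamma(n)<0$, and false if $\gamma(n)>0$.

**Lemma 18 (Limit lemma).** *Suppose $\pi$ occurs in the graph and satisfies $\alpha_i$, and $\Theta_i$ applies a tame quantifier $Q$. Then the limit record of $\pi$ makes $\Theta_i$ true.*

*Proof.* Suppose not. Consider the following system in variables $(\hat d,\hat n)$.

- All deficits $\delta_{\pi'}(\hat d,\hat n)$ are nonnegative.
- Each inequality (2) of $Q$ has the truth value recorded by $\pi$.
- $\gamma(\hat n)=\gamma(n)$ for its small global parts.
- $\operatorname{sgn}(\gamma(n))\,\gamma(\hat n)\ge0$ for its large global parts.

The constants are moderate. If $d$ is the behavior of a vertex of color $\pi$, then $(d,n)$ is a solution. Split it by Lemma 24.

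A large global part is only moderate on the inhomogeneous piece, so it is nonzero on some homogeneous piece. Add the homogeneous pieces and multiply by $2m$. The resulting homogeneous solution $(d',n')$ has $\gamma(n')=0$ for small $\gamma$. For large $\gamma$, the value $\gamma(n')$ is nonzero and has the sign of $\gamma(n)$.

Let $T(\hat d,\hat n)$ list the values of the arguments of $Q$ at the completion of $\hat d$, and let $T_0$ be the linear part of $T$. Put
$$z=T(d,n),\qquad q=T_0(d',n'),\qquad p=T_0(0,n').$$
The linear parts of the deficits are nonnegative multiples of $2m$ at both $(d',n')$ and $(0,n')$. Hence the entries of $q$ and $p$ are nonnegative multiples of $m$. Local terms depend only on $\hat d$ and global terms only on $\hat n$, so (W1) holds.

We have $z+tq+sp=T(d+td',\,n+(t+s)n')$. All these points have the recorded residues. For $s=0$, all inequalities have their recorded truth values, so $z+tq\in Q$.

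Now fix $t$ and let $s$ grow. Inequalities with small global part keep their truth values. The others eventually take the values in the limit record. Thus $z+tq+sp\notin Q$ for all large $s$. This is (W2), contradicting tameness. ∎

### 4.4 Kings, peasants, and a linear system

A vertex is a *king* if its color is small or it belongs to a pair with a small label. All other vertices are *peasants*. Since $e_\lambda=e_{\tilde\lambda}$, the number of kings is $k\le2NK$. If no color is large, the graph has at most $NK$ vertices. So assume that some color is large.

Let $\Lambda$ be the set of large labels between large colors. Every pair of peasants has its label in $\Lambda$. Conversely, let $\lambda\in\Lambda$ go from $\pi$ to $\pi'$. By balance, the number of $\lambda$-pairs that involve a king is at most
$$k\left(\frac{e_\lambda}{n_\pi}+\Gamma\right)+k\left(\frac{e_\lambda}{n_{\pi'}}+\Gamma\right)\le\frac{e_\lambda}{2}.\tag{4}$$
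So at least $e_\lambda/2$ pairs of peasants have label $\lambda$.

Partition the kings by color and behavior into at most $M$ blocks $S$. The *profile* of a peasant consists of a vector $d^0$ counting its labels toward peasants and, for each block $S$, a vector $d^S$ counting its labels toward $S$. Put $d=d^0+\sum_Sd^S$.

For a large color $\pi$, the profiles of the peasants of color $\pi$ solve the following system $P_\pi$, in which $n$ is fixed.

- **(P1)** $d^0$ is supported on $\Lambda$. Each $d^S$ is supported on labels to the color of $S$, and its entries sum to $|S|$.
- **(P2)** $\delta_{\pi'}(d,n)\equiv0\pmod{2m}$ for every large color $\pi'$.
- **(P3)** $d$ satisfies all congruences of $\Sigma_\pi$, and the inequalities of $\Sigma_\pi$ that come from periodic counting.
- **(P4)** Every inequality (2) with a small global part has the truth value recorded by $\pi$.

Inequalities with a large global part are omitted. After reducing the congruences, all constants are moderate, and there are $M^{O(1)}$ variables and constraints.

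Let $\beta$ be the moderate bound that Lemma 24 gives for these systems. Call the solutions of $P_\pi$ of norm at most $\beta$ its *bases*, and the homogeneous solutions of norm at most $\beta$ its *periods*. There are moderately many of each. Every solution is one base plus a sum of periods.

We now define a system $\Omega$ for the whole graph. It has a multiplicity variable for each base and each period of each $P_\pi$, and a vector $x_S$ of variables for each block. We use these abbreviations:

- $F^0$ and $F^S$ are the components of the sum of all bases and periods, taken with their multiplicities.
- $n'_\pi$ is the number of kings of color $\pi$, plus the total multiplicity of the bases of $P_\pi$ if $\pi$ is large.
- $k_{S,\lambda}$ is the fixed number of $\lambda$-pairs from $S$ to kings.

The constraints are as follows.

- **(Ω1) Matching.** $F^0_\lambda=F^0_{\tilde\lambda}$, and $F^0_\lambda$ is even if $\lambda=\tilde\lambda$.
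- **(Ω2) Kings.** If $S$ has color $\pi$, then $x_S$ solves $\Sigma_\pi$, and $|S|\,x_{S,\lambda}=k_{S,\lambda}+F^S_{\tilde\lambda}$ for all $\lambda$ leaving $\pi$.
- **(Ω3) Sizes.** $n'\equiv n\pmod{2m}$. For small global parts, $\gamma(n')=\gamma(n)$. For large ones, $\operatorname{sgn}(\gamma(n))\,\gamma(n')\ge0$.

The given graph supplies a solution $\omega_1$. Call the following affine functions of the variables *growing*:

- the total multiplicity of the bases of each $P_\pi$;
- $F^0_\lambda$ for each $\lambda\in\Lambda$;
- $\operatorname{sgn}(\gamma(n))\,\gamma(n')$ for each large global part $\gamma$.

They are nonnegative on solutions, and adding a homogeneous solution never decreases them.

**Lemma 19.** *$\Omega$ has a moderate solution $\omega_0$, and a moderate homogeneous solution $h$ whose addition increases every growing function by at least $1$.*

*Proof.* The system has $M^{O(1)}$ constraints, moderately many variables and moderate constants. Split $\omega_1$ into a moderate solution $\omega_0$ and moderate homogeneous solutions.

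Each growing function is moderate at $\omega_0$. At $\omega_1$ it is at least half of a large parameter, by (4) and the bound on $k$. Some homogeneous piece therefore increases it. Let $h$ be the sum of one such piece for each of the $N^{O(1)}$ growing functions. ∎

### 4.5 From a solution to a model

**Lemma 20 (Realization).** *Let $\omega$ solve $\Omega$, and put $D=\beta(\|\omega\|_1+\|h\|_1)$. For all $t\ge N^{O(1)}D^2$, the sentence $\Phi$ has a model of size $\sum_\pi n'_\pi$, where $n'$ is evaluated at $\omega+th$.*

*Proof.* Every growing function is at least $t$ at $\omega+th$. We build a graph in five steps.

**Step 1: vertices.** Keep the kings and the labels between them. Write $\omega+th$ as one batch $\omega+h$ and $t-1$ batches $h$. For each occurrence of a base, create a peasant with that color and profile.

Every batch has a peasant of every large color. Add the periods of that color in the batch to the profile of one such peasant. Each profile now solves its system $P_\pi$ and has norm at most $D$. This bound does not depend on $t$.

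**Step 2: peasants and kings.** For each peasant and each block $S$, label the pairs from the peasant to $S$ in any way that agrees with $d^S$. This is possible by (P1). By (Ω2), the average behavior in $S$ is $x_S$.

**Step 3: prescribed pairs of peasants.** Give each peasant $d^0_\lambda$ half-edges with label $\lambda$. By (Ω1), they can be matched, $\lambda$ with $\tilde\lambda$, into a labelled multigraph of degree at most $D$. Every label in $\Lambda$ is carried by at least $t/2$ edges.

Suppose $(u,v)$ is a loop or one of several parallel edges, and has label $\lambda$. At most $2(D+1)$ vertices are equal or adjacent to $u$ or $v$, and at most $2D(D+1)$ edges meet them. Since $t>4D(D+1)$, some edge $(u',v')$ with label $\lambda$ avoids these vertices. Replace the two edges by $(u,v')$ and $(u',v)$, both with label $\lambda$.

This preserves every $d^0$ and increases the number of adjacent pairs of distinct vertices. Indeed, we gain two such pairs and lose at most one, unless both old edges are loops, in which case we gain one and lose none. The process therefore ends with no loops or parallel edges.

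**Step 4: default pairs.** A peasant of color $\pi$ still has $\delta_{\pi'}(d,n')$ unlabelled pairs toward color $\pi'$. This number is zero if $\pi'$ is small. If $\pi'$ is large, it is a multiple of $2m$, by (P2) and (Ω3).

For $\pi\ne\pi'$, give these pairs the label $\sigma(\pi,\pi')$. Within a color $\pi$, the unlabelled pairs form a graph with even degrees. Orient it so that in-degree equals out-degree everywhere, and give each arc the label $\sigma(\pi,\pi)$.

Each peasant now has behavior $d^*$, the completion of $d$ relative to $n'$. Note that $d^*\equiv d\pmod m$. By Lemma 17, all default labels used here are silent.

**Step 5: equalizing the kings.** Apply Lemma 15 to each block. Every king in $S$ receives the behavior $x_S$, and the behaviors of the peasants are unchanged.

We verify $\Phi$ in the resulting structure. All 1-types satisfy $\varphi_0$. By (Ω2), the kings satisfy their records. Consider a peasant of color $\pi$. By (P3) and $d^*\equiv d\pmod m$, it has all the recorded residues.

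For periodic counting, an unsaturated term has the same value at $d^*$ as at $d$, since the added labels are silent. A saturated term exceeds $c$ at $d$ and increases by a multiple of $m$. So these formulas have their recorded truth values.

For tame quantifiers, an inequality (2) with a small global part has its recorded truth value, by (P4) and (Ω3). If the global part is large, then $\gamma(n')$ has the sign of $\gamma(n)$, and
$$|\gamma(n')|\ge t>|\ell(d)|+|a|.$$
The peasant thus satisfies the limit record of $\pi$. By Lemma 18, every required $\Theta_i$ holds. ∎

*Proof of Theorem 13.* Take a balanced valid graph of size $s$. We choose $B\ge NK$ for every $K$ allowed by (3), so some color is large.

Lemma 20, with $\omega=\omega_0$ and a moderate $t$, gives a model of moderate size. With $\omega=\omega_1$, it gives models of size $s+tr$ for all large $t$. Here $r\ge1$ is the total multiplicity of the bases in $h$, which is moderate. By (3), all these moderate numbers are at most $2^{2^{N^{O(1)}}}$. ∎

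### 4.6 Wild quantifiers

**Lemma 21 (Testing).** *Wildness is in NP.*

*Proof.* Let $m$ now be the product of the moduli in $Q$, and write its inequalities as $\ell_j\ge a_j$. We claim that $Q$ is wild exactly when there are $z\in Q$ and $q,p\in(m\mathbb N)^k$ satisfying (W1) and the following conditions.

- $\ell_j(q)\ge0$ if inequality $j$ holds at $z$, and $\ell_j(q)\le0$ otherwise.
- The description of $Q$ becomes false if we take the truth values at $z$ and reset each inequality with $\ell_j(p)\ne0$ to the truth value of $\ell_j(p)>0$.

These conditions give (W2) directly. Conversely, take any witness, multiply $q$ and $p$ by $m$, and advance $z$ along $q$ until all truth values are stable. The result is still a witness and satisfies the conditions. They form an existential Presburger formula of polynomial size, whose satisfiability is in NP. ∎

**Lemma 22 (Sharp witnesses).** *A wild $Q$ has a witness with $z+tq+sp\notin Q$ for all $t\ge0$ and $s\ge1$.*

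*Proof.* Given any witness, the function $f(t)=\max\{s:z+tq+sp\in Q\}$ is Presburger-definable. It is therefore affine on some arithmetic progression: $f(t_0+\alpha t)=s_0+\alpha't$, with integers $\alpha\ge1$ and $\alpha'\ge0$. Take
$$z'=z+t_0q+s_0p,\qquad q'=\alpha q+\alpha'p,\qquad p'=(\alpha+\alpha')p.$$
These vectors satisfy (W1). The definition of $f$ gives $z'+tq'\in Q$ and $z'+tq'+sp'\notin Q$ for $s\ge1$. ∎

**Lemma 23 (Forcing a complete bipartite graph).** *For wild $Q$, there is a sentence $\psi=\varphi\wedge\forall x\,(X(x)\to Q(\bar\tau))$, with $\varphi$ in $\mathsf{GandLP^2}$ and one binary predicate $E$, such that:*

1. *every model of $\psi$ has $X\times Y\subseteq E$;*
2. *every structure over $E,X,Y$ with $X\times Y\subseteq E$ extends to a model of $\psi$ by adding fresh elements, outside $X\cup Y$, and edges into them.*

*Proof.* Take a sharp witness. Write $\deg_A$ for the local term $\#_y[E(x,y)\wedge A(y)]$. For each coordinate $i$, take fresh unary predicates $A_i,B_i$. The table gives the term $\tau_i$ and the constraints that we put in $\varphi$. Degree constraints are imposed on all $x\in X$.

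| Coordinate | Term $\tau_i$ | Constraints |
|---|---|---|
| local | $\deg_{A_i}$ | $\deg_{A_i}=z_i+q_i\deg_Y$ |
| global | $\#_y[B_i(y)]$ | $\lvert B_i\rvert=z_i+q_i\lvert Y\rvert$ |
| unrestricted | $\#_y[(E(x,y)\wedge A_i(y))\vee(\neg E(x,y)\wedge B_i(y))]$ | $\deg_{A_i}=z_i+q_i\deg_Y$, $\ \deg_{B_i}=p_i\deg_Y$, $\ \lvert B_i\rvert=p_i\lvert Y\rvert$ |

All these constraints are pure. At $x\in X$, put $t=\deg_Y$ and $s=|Y|-t$. By (W1), the terms have the values $z+tq+sp$. Hence $Q(\bar\tau)$ holds exactly when $s=0$. This proves the first claim.

For the second, give each $x\in X$ its own $z_i+q_i|Y|$ fresh successors in $A_i$. Create each $B_i$ from fresh elements, with the required size, and join all of $X$ to it. ∎

*Proof of Theorem 6(2).* Solvability over $\mathbb N$ of systems of equations $x_i=1$, $x_i+x_j=x_k$ and $x_ix_j=x_k$ is undecidable [14]. Represent $x_i$ by the size of a unary predicate $V_i$. The linear equations become global constraints.

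For each product equation $\rho\colon x_ix_j=x_k$, take unary predicates $X_\rho\subseteq X$, $Y_\rho\subseteq Y$ and $Z_\rho$, of sizes $|V_i|$, $|V_j|$ and $|V_k|$. Require that

- every element of $X_\rho$ has equally many $E$-successors in $Y_\rho$ and in $Z_\rho$;
- every element of $Z_\rho$ has exactly one $E$-predecessor in $X_\rho$.

Conjoin these $\mathsf{GandLP^2}$ constraints with $\psi$. In a model, $X\times Y\subseteq E$ gives $|Z_\rho|=|X_\rho||Y_\rho|$, so the system is solvable.

Conversely, take a solution and choose all the sets $V_i,X_\rho,Y_\rho,Z_\rho$ disjoint. Put $X=\bigcup X_\rho$ and $Y=\bigcup Y_\rho$, and join $X$ to all of $Y$. Distribute each $Z_\rho$ evenly among the elements of $X_\rho$. Add one isolated element to keep the domain nonempty, and extend by Lemma 23. This model has no self-loops, so the result also holds under the convention of [6]. ∎

### 4.7 Putting it all together

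For Theorem 6(1), compute the normal form. Since $N$ is at most exponential, Theorem 13 gives a triply exponential bound $B$ on the size of a smallest model. The number $\log B$ is doubly exponential, so Theorem 12 gives a 2NEXP procedure. Appendix C proves 2NEXP-hardness for $\mathcal Q=\emptyset$. Part (2) was proved in Section 4.6, and the tameness test is Lemma 21. ∎

For Corollary 8, consider a residue class modulo $B!$ that contains a model size greater than $B$. By Theorem 13, all sufficiently large members of that class are model sizes. Every class thus contains finitely many or cofinitely many model sizes. ∎

## 5 Discussion

We have located the boundary of decidability for quantifiers that combine local, global and unrestricted counts. Mixing is harmful exactly when it can force a neighborhood to grow with the structure. This also settles which of the constraints on non-neighbors mentioned in [6] can be allowed: lower bounds and congruences can, while upper bounds cannot.

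The theorem concerns logics that count along edges in both directions. Counting in one direction only is a separate route to decidability, and it tolerates wild quantifiers [1, 6].

One case is not classified here. Corollary 7 covers quantifiers with arguments reserved for guard-free terms when both polarities are allowed. For positive occurrences alone, Theorem 6 gives a sufficient condition, by treating such arguments as unrestricted. This condition is not necessary, as periodic counting itself shows. We also do not treat infinite structures.

## References

1. F. Baader, B. Bednarczyk, S. Rudolph. Satisfiability and query answering in description logics with global and local cardinality constraints. ECAI 2020. arXiv:2002.06072.
2. A. Bahmanian, C. Rodger. Multiply balanced edge colorings of multigraphs. arXiv:1710.03836.
3. B. Bednarczyk, M. Orłowska, A. Pacanowska, T. Tan. On classical decidable logics extended with percentage quantifiers and arithmetics. FSTTCS 2021. arXiv:2106.15250.
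4. M. Benedikt, E. V. Kostylev, T. Tan. Two variable logic with ultimately periodic counting. ICALP 2020. arXiv:2006.01193.
5. M. Benedikt, C.-H. Lu, B. Motik, T. Tan. Decidability of graph neural networks via logical characterizations. ICALP 2024.
6. M. Benedikt, C.-H. Lu, A. Perry, T. Tan. Deciding two-variable logic with global and local Presburger quantification. arXiv:2610.39108, 2026.
7. M. Benedikt, C.-H. Lu, T. Tan. Analysis of logics with arithmetic. arXiv:2508.03574, 2025.
8. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.
9. D. Cantone. Prequadratic Diophantine satisfiability is NEXPTIME-complete. arXiv:2612.34346, 2026.
10. É. Czabarka, A. Dutle, P. Erdős, I. Miklós. On realizations of a joint degree matrix. arXiv:1302.3548.
11. S. Ginsburg, E. Spanier. Semigroups, Presburger formulas, and languages. *Pacific J. Math.* 16, 1966.
12. R. Givan, D. McAllester, C. Witty, D. Kozen. Tarskian set constraints. *Inform. and Comput.* 174, 2002.
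13. M. Hague, A. W. Lin, P. Rümmer, Z. Wu. Monadic decomposition in integer linear arithmetic. IJCAR 2020. arXiv:2004.12371.
14. Yu. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
15. L. Pottier. Minimal solutions of linear Diophantine systems: bounds and algorithms. RTA 1991.
16. I. Pratt-Hartmann. Complexity of the two-variable fragment with counting quantifiers. *J. Logic Lang. Inform.* 14, 2005.
17. S. Rudolph. Presburger concept cardinality constraints in very expressive description logics. In *Description Logic, Theory Combination, and All That*, Springer, 2019.

## A Bounds on solution size

A *system* is a conjunction of linear equations, non-strict inequalities and congruences over $\mathbb N$. Its *homogeneous* version replaces all constant terms by zero.

**Lemma 24.** *Consider a system with $r$ constraints and $n$ variables whose coefficients, constants and moduli have absolute value at most $W\ge1$. Every solution is the sum of one solution and finitely many homogeneous solutions, all of $\ell_1$-norm at most $(1+(n+3)W)^r$.*

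*Proof.* Pottier [15] proved that, for an integer matrix $A$ with $r$ rows, every nonnegative integer solution of $Ax=0$ is a sum of such solutions of $\ell_1$-norm at most $(1+\max_i\sum_j|A_{ij}|)^r$.

Turn the constraints into equations, using at most two slack variables each. Multiply all constant terms by one new variable, and give it the value $1$. In Pottier's decomposition, exactly one summand has this variable equal to $1$, and the others have it equal to $0$. Now drop the added variables. ∎

## B Proof of Lemma 10: normal form

As in [6], regard a closed subformula as having one free variable that it ignores. The polarities can be computed in exponential time, since monotonicity of a Presburger set in a coordinate is a coNP property.

Repeatedly take an innermost quantified subformula $\theta(x)$ and replace it by a fresh atom $U(x)$. If the occurrence is positive, add the conjunct $\forall x\,(U(x)\to\theta(x))$. If it is negative, add $\forall x\,(\neg U(x)\to\neg\theta(x))$, writing $\neg\theta$ with the complementary quantifier.

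Pure quantifiers and periodic counting are closed under complement. By Definition 4, every added conjunct therefore has the required form. The replacement preserves the kinds of the enclosing terms and the polarities of the remaining occurrences.

A model of the old sentence expands to a model of the new one by interpreting $U$ as $\theta$. Conversely, by monotonicity, the added conjuncts allow us to substitute $\theta$ back for $U$ without losing truth. At the end the main sentence is quantifier-free, and we take it as $\varphi_0$. The domain never changes. ∎

## C The lower bound

We use the following theorem of Cantone [9, Theorem 2]. Solvability over $\mathbb N$ of systems of linear inequalities and constraints $x_i\le x_jx_k$, with numbers in binary, is NEXP-complete under polynomial-time many-one reductions. By adding variables, we may assume that every constraint has the form $x_i=1$, $x_i+x_j=x_k$ or $x_i\le x_jx_k$.

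Let $L\in\mathrm{2NEXP}$. An exponentially padded version of $L$ is in NEXP. So some deterministic exponential-time machine maps each word $w$ to such a system $S_w$, which is solvable exactly when $w\in L$.

Variable indices in $S_w$ have $n$ bits, for some $n$ polynomial in $|w|$. A constraint thus has an *address* $\rho$ of $3n+2$ bits, giving its form and three indices. We let the machine finish with the characteristic vector of $S_w$ on its tape.

Use the standard two-variable encoding of exponential-time computations, in which elements carry binary coordinates in unary predicates [8]. It gives a polynomial-size sentence, without binary predicates, that lays out the run on a set of tableau elements. Among these there is exactly one output cell $c_\rho$ for each address. This cell satisfies a predicate $\mathit{On}$ exactly when $\rho$ belongs to $S_w$.

Add disjoint sorts $V,X,Y,Z$ outside the tableau. Elements of $V$ carry an index, and elements of the other sorts carry an address. This defines sets $V_i,X_\rho,Y_\rho,Z_\rho$. Using guards $G_1,G_2,G_3,H,E$, assert the following.

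1. A $G_r$-edge leads only from a cell $c_\rho$ to $V_i$, where $i$ is the $r$-th index of $\rho$. Each element of $V$ has exactly $2^{2n+2}$ $G_r$-predecessors. This is the number of eligible cells, so $c_\rho$ has exactly $|V_i|$ $G_r$-successors.
2. An $H$-edge leads only from a cell $c_\rho$ to $X_\rho\cup Y_\rho\cup Z_\rho$. Each element of $X\cup Y\cup Z$ has an $H$-predecessor. So $c_\rho$ can count these three sets locally.
3. An $E$-edge joins only elements with the same address. Each element of $X$ has at least as many $E$-successors in $Y$ as in $Z$. Each element of $Z$ has an $E$-predecessor in $X$. Such edges exist exactly when $|Z_\rho|\le|X_\rho||Y_\rho|$ for all $\rho$.
4. A cell satisfying $\mathit{On}$ checks its constraint by a pure local quantifier. It checks a linear constraint directly on its $G_r$-degrees. For $x_i\le x_jx_k$, it checks $|Z_\rho|=|V_i|$, $|X_\rho|=|V_j|$ and $|Y_\rho|=|V_k|$.

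This is a $\mathsf{CandP^2}$ sentence computable in polynomial time. A model gives the solution $x_i=|V_i|$ of $S_w$. Conversely, a solution gives a model, with $X_\rho,Y_\rho,Z_\rho$ empty unless $\rho$ is a product constraint of $S_w$. ∎

## D Proof of Corollary 7: maximality

The product condition is a form of the variadic decomposability studied in [13].

**Sufficiency.** Only congruences on an unrestricted term $\#_y[\varphi]$ need to be expressed. Let $\varphi^\circ$ result from $\varphi$ by making false all guard atoms outside further counting terms. List the guard atoms of the vocabulary as $\epsilon_1,\dots,\epsilon_r$, and put $\chi_j=\epsilon_j\wedge\bigwedge_{i<j}\neg\epsilon_i$. Then
$$\#_y[\varphi]=\#_y[\varphi^\circ]+\sum_j\left(\#_y[\chi_j\wedge\varphi]-\#_y[\chi_j\wedge\varphi^\circ]\right).$$
The first term on the right is guard-free and the others are local. A congruence on $\#_y[\varphi]$ is therefore a Boolean combination of periodic counting formulas and pure quantifiers. The translation is effective, so Theorem 6 gives decidability.

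**Necessity.** A guard-free coordinate can serve as a global one, since global terms are guard-free. It can also serve as a local one in Lemma 23. To see this, take a non-guard predicate $R$ and require that

- each element of $A_i$ has exactly one $E$-predecessor and exactly one $R$-predecessor;
- each $E$-edge into $A_i$ is an $R$-edge.

Then $\deg_{A_i}$ equals the guard-free term $\#_y[R(x,y)\wedge A_i(y)]$. The models built in Lemma 23 can be expanded to meet these requirements.

Assume decidability. By the proof of Theorem 6(2), both $Q$ and its complement are tame for every way of declaring the guard-free coordinates local or global. Let $m$ be the product of the moduli of $Q$.

For an unrestricted coordinate $i$, take $q=0$ and $p=m\mathbf 1_i$. Membership of $z+sp$ in $Q$ is eventually constant in $s$. Since $Q$ and its complement are tame, the eventual value agrees with membership of $z$. The points $z$ and $z+p$ have the same eventual value. So $Q$ depends on this coordinate only modulo $m$, and we may fix the values of all unrestricted coordinates.

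Now fix a declaration of the guard-free coordinates. Write points as $(a,g)$, with $a$ local and $g$ global. We claim that there are only finitely many sections $Q_g=\{a:(a,g)\in Q\}$.

Suppose otherwise. The lexicographically least representatives of the distinct sections form an infinite Presburger set. It contains a ray $g+\mathbb Nb$ with $b\ne0$ and $b\equiv0\pmod m$. The sections $Q_{g+tb}$ are pairwise distinct and converge pointwise to a Presburger set $Q_\infty$. After complementing $Q$ if necessary, the Presburger set
$$\{(a,t):a\in Q_{g+tb}\setminus Q_\infty\}$$
is unbounded in $t$. It therefore contains a ray $(a,t_0)+\mathbb N(a',\alpha)$ with $\alpha>0$. Then
$$z=(a,\,g+t_0b),\qquad q=(a',\,\alpha b),\qquad p=(0,\,\alpha b)$$
is a witness of wildness, a contradiction. This proves the claim.

Values giving the same section form a Presburger set. So, for each declaration, $Q$ is a finite union of products of a local set and a global set.

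Finally, start with all guard-free coordinates global, and declare them local one at a time. Fixing the original local coordinates gives finitely many sections. Each of these has finitely many sections when the first guard-free coordinate is fixed, and so on. This yields the required finite union of products. ∎
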